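\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[arrow,matrix]{xy}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\xyma{\xymatrix@M.7em}

\begin{document}
\title[Loop spaces and generalized dimension quotients]{Power maps of loop spaces and exponents of generalized dimension quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a connected simplicial group. We show that, up to dimension $n$, the $N$th power map of $\G$ factors up to homotopy through the augmentation ideal of $\Z[\G]$, for an integer $N$ depending only on $n$. We determine the growth of the least such $N$: its $p$-adic valuation is $n/(2p-2)+O(\log^2n)$. The optimal universal bounds for Postnikov invariants and Hurewicz kernels of connected $H$-spaces have the same growth, so that Bott's group $\pi_{2m}SU(m)=\Z/m!$ is asymptotically extremal at every prime. As an application, we find the growth of the exponent of the generalized dimension quotients of Ivanov, Mikhailov and Wu for the face kernels of simplicial groups.
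\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and ${\bf a}$ a two-sided ideal of $\Z[G]$. Write $D(G,{\bf a})=G\cap(1+{\bf a})$ for the corresponding generalized dimension subgroup. Given normal subgroups $R_0,\dots,R_n$ of $G$, put ${\bf r}_i=(R_i-1)\Z[G]$ and
$$
\|R_0,\dots,R_n\|=\prod_{I,J}\Big[\bigcap_{i\in I}R_i,\bigcap_{j\in J}R_j\Big],\qquad
\|{\bf r}_0,\dots,{\bf r}_n\|=\sum_{I,J}\Big(\bigcap_{i\in I}{\bf r}_i\Big)\Big(\bigcap_{j\in J}{\bf r}_j\Big),
$$
where $(I,J)$ runs over the ordered partitions of $\{0,\dots,n\}$ into two non-empty sets. Ivanov, Mikhailov and Wu \cite{IMW} proved that the quotient
\begin{equation}\label{dq}
\frac{D(G,\|{\bf r}_0,\dots,{\bf r}_n\|)}{\|R_0,\dots,R_n\|}
\end{equation}
is annihilated by $2$ for $n=2$, and asked about its exponent for larger $n$. They embed (\ref{dq}) in the kernel of the Hurewicz homomorphism $\pi_2(\Omega X)\to H_2(\Omega X)$ of a suitable space $X$, and show that this kernel is annihilated by $2$ for every $X$. Hurewicz kernels are also the source of the torsion in classical dimension quotients found by Bartholdi and Mikhailov \cite{BM}.

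Behind this argument stands an old problem of homotopy theory. Rationally, a connected loop space is a product of Eilenberg--MacLane spaces and its Hurewicz homomorphism is injective \cite{MM}. {\it Which denominators are needed for this in dimension $n$?} The Postnikov invariants of an $H$-space of finite type have finite order \cite{AC}. Explicit universal bounds for these orders were given in \cite{APT}, for $(b-1)$-connected $H$-spaces in dimensions up to $2b$; see also \cite{Be} for uniform bounds on the Hurewicz map. For spectra, Mathew \cite{Ma} found the optimal answer: over a range of $n$ dimensions one needs $p^{\,n/(2p-2)+O(1)}$. A loop space need not be an infinite loop space, and its Postnikov invariants involve arbitrary unstable operations. We show that, asymptotically, this costs nothing more.

We use simplicial groups as models of loop spaces. Denote by $I(\G)$ the augmentation ideal of $\Z[\G]$. It is a product of Eilenberg--MacLane spaces, and the map $h:\G\to I(\G)$, $g\mapsto g-1$, induces the Hurewicz homomorphisms $h_n$. Let $P_n\G$ be the $n$th Postnikov section and $v_p$ the $p$-adic valuation. We prove the following.

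\begin{theorem}\label{main}
For every $n\geq1$ there is an integer $N>0$ such that, for every connected simplicial group $\G$, there is a homotopy commutative diagram of pointed spaces
\begin{equation}\label{square}
\xyma{\G\ar[rr]^{g\mapsto g^N}\ar[d]_h && \G\ar[d]\\ I(\G)\ar[rr]^{\rho} && P_n\G.}
\end{equation}
The least such integer $N_n$ is divisible by $\lceil n/2\rceil!$ and satisfies, for every prime $p$,
\begin{equation}\label{bound}
v_p(N_n)\leq\frac{n}{2p-2}+\lceil\log_2(n+1)\rceil\,\big(2\log_p(n+2)+4\big).
\end{equation}
In particular, $v_p(N_n)=n/(2p-2)+O(\log^2n)$.
\end{theorem}

No finiteness is assumed. The theorem gives asymptotically optimal answers to several classical questions.

\begin{corollary}\label{cor}
Let $n\geq1$.
\begin{enumerate}
\item For every connected $H$-space $Y$, the integer $N_n$ annihilates the kernel of $h_n:\pi_n(Y)\to H_n(Y)$ and the Postnikov invariant $k^{n+1}\in H^{n+1}(P_{n-1}Y;\pi_nY)$.
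\item For every connected loop space $Y$, each element of $N_nH_{n+1}(Y)$ is the sum of a spherical class and a decomposable class.
\item Let $K$ be a connected space. If $e$ annihilates the torsion of $H_i(K)$ for $i\leq n$, then $eN_n$ annihilates the torsion of $\pi_{n+1}(\Sigma K)$.
\end{enumerate}
Any integer which can replace $N_n$ in one of these assertions is divisible by $\lceil n/2\rceil!$.
\end{corollary}

The relation between the exponents of homology and homotopy groups in part (3) was first studied by Barratt \cite{Ba}; see also \cite[A.4]{BS}. Returning to group rings, we obtain the following.

\begin{theorem}\label{dim}
Let $n\geq2$. The quotient {\rm(\ref{dq})} is annihilated by $N_n$ in each of the following cases:
\begin{enumerate}
\item $G=\G_n$ for a simplicial group $\G$ such that $\G_{n+1}$ is generated by degeneracies, and $R_i={\rm Ker}(d_i)$;
\item any $n$ of the subgroups $R_0,\dots,R_n$ form a connected tuple in the sense of \cite{EM}.
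\end{enumerate}
There is an example of type {\rm(1)}, with $G$ finitely generated and free, in which {\rm(\ref{dq})} has an element of order $\lceil n/2\rceil!$. Thus the optimal exponent in case {\rm(1)} has $p$-adic valuation $n/(2p-2)+O(\log^2n)$.
\end{theorem}

We do not determine the exact value of $N_n$, and we make no claim about (\ref{dq}) for tuples outside these two cases.

Theorem \ref{main} is proved in three steps. Let $F$ be the free simplicial group on the pointed simplicial set $\G$, and let $F_c=F/\gamma_{c+1}(F)$. First we construct a natural map $I(\G)=F_1\to F_c$ which sends every generator to its ${\rm lcm}(1,\dots,c)$th power. At a given prime this costs only $\log_pc$ factors, so we can afford a very large $c$. Next we show that replacing $c$ by $(n+2)c$ kills the relative chains of $F\to F_c$ in the relevant dimensions. Finally, we cut the Postnikov tower of $\G$ at the powers of $2$. Each piece is an infinite loop space, and Mathew's theorem converts obstructions with values in it into ordinary cohomology classes, which the second step removes. Hence a power of the canonical map $F\to P_n\G$ extends over some $F_c$.

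The use of the lower central series of a free simplicial group goes back to Curtis \cite{Cu}. The first step combines the Hilton--Milnor theorem with the binomial coefficient argument of Dold and Puppe \cite{DP}. That only prime power weights should matter is familiar from \cite{Ba} and \cite{SW}. The first two steps are carried out in section \ref{sfree} and the third in section \ref{spost}. Theorem \ref{main} is proved in section \ref{sproof}, and the applications in section \ref{sappl}.

\section{Free simplicial groups and their nilpotent quotients}\label{sfree}

For a pointed set $S$, let $F[S]$ be the free group on $S$ with the base point set equal to $1$. Put $F_c[S]=F[S]/\gamma_{c+1}(F[S])$ and $\ell(c)={\rm lcm}(1,\dots,c)$. By the Magnus--Witt theorem, $\gamma_k/\gamma_{k+1}$ is the $k$th component $L_k$ of the free Lie ring $L$ on the free abelian group $F_1[S]$.

\subsection{A commutative word}
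Modulo $\gamma_3$, the palindrome $x_1\cdots x_mx_m\cdots x_1$ does not depend on the order of its letters. We need an analogue of this word in every nilpotency class.

\begin{lemma}\label{theta}
For $0<a<k$ there is a map of sets $\theta_a:F_k[S]\to F_k[S]$, natural in the pointed set $S$, which takes values in the commutator subgroup and satisfies
$$
\theta_a(gz)=\theta_a(g)\,z^{\binom ka},\qquad g\in F_k[S],\ z\in\gamma_k(F_k[S]).
$$
\end{lemma}

\begin{proof}
Let $w$ run over an ordered Hall basis of words in two letters, and write $|w|$ for the length of $w$. For free abelian groups $U,V$, let $w(U,V)$ be the tensor product obtained by substituting $U,V$ for the letters. The algebraic Hilton--Milnor theorem states that iterated brackets give an isomorphism of abelian groups
\begin{equation}\label{hm}
\bigoplus_wL(w(U,V))\cong L(U\oplus V).
\end{equation}
It follows by repeated Lazard elimination \cite[Ch.~II, \S2]{Bou}.

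For pointed sets $S,T$, let $w(S,T)$ be the corresponding smash product. Iterated commutators define natural homomorphisms $F[w(S,T)]\to F[S\vee T]$. Multiplying them in the given order, we get a natural map of sets
\begin{equation}\label{coord}
\prod_{|w|\leq k}F_{\lfloor k/|w|\rfloor}[w(S,T)]\longrightarrow F_k[S\vee T].
\end{equation}
Each side is a central extension of the same side for $k-1$. By (\ref{hm}) in weight $k$, the map identifies the two kernels, and it is equivariant for their actions. By induction on $k$ it is a bijection. We regard it as a natural system of coordinates on $F_k[S\vee T]$.

Let $\Pi_a$ be the self-map of $F_k[S\vee T]$ which keeps the coordinates of the words whose bidegree is proportional to $(a,k-a)$, and replaces all other coordinates by $1$. The words which are kept have length at least two, so $\Pi_a$ takes values in the commutator subgroup. For $z\in\gamma_k$ we have $\Pi_a(gz)=\Pi_a(g)z_a$, where $z_a$ is the component of $z$ of bidegree $(a,k-a)$.

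Define $\theta_a$ as the composite
$$
F_k[S]\longrightarrow F_k[S\vee S]\xrightarrow{\ \Pi_a\ }F_k[S\vee S]\longrightarrow F_k[S].
$$
The first homomorphism sends $s\in S$ to the product $s's''$ of its two copies, and the last one identifies the copies. Substituting $s'+s''$ for each letter of a Lie monomial of weight $k$ produces $\binom ka$ terms of bidegree $(a,k-a)$. Each of them is sent back to the original monomial. This gives the formula.
\end{proof}

\begin{proposition}\label{sigma}
For every $c\geq1$ there is a map of pointed sets $\sigma_c:F_1[S]\to F_c[S]$, natural in $S$, such that $\sigma_c(s)=s^{\ell(c)}$ for all $s\in S$.
\end{proposition}

\begin{proof}
Let $k\geq2$, and let $m_k$ be the greatest common divisor of the numbers $\binom ka$, $0<a<k$. It equals $p$ if $k$ is a power of a prime $p$, and $1$ otherwise. Hence $m_2\cdots m_c=\ell(c)$. Choose integers $\lambda_a$ with $\sum_a\lambda_a\binom ka=m_k$ and put
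$$
\Theta_k(g)=g^{m_k}\prod_{a=1}^{k-1}\theta_a(g)^{-\lambda_a},\qquad g\in F_k[S].
$$
By lemma \ref{theta}, $\Theta_k(gz)=\Theta_k(g)$ for $z\in\gamma_k$. So $\Theta_k$ defines a natural map $F_{k-1}[S]\to F_k[S]$. Set $\sigma_c=\Theta_c\circ\dots\circ\Theta_2$, with $\sigma_1$ the identity.

For the two-point set $S^0$, all the groups $F_k[S^0]$ are infinite cyclic and the maps $\theta_a$ are trivial. Thus $\sigma_c$ is the $\ell(c)$th power map in this case. The general formula, and the equality $\sigma_c(1)=1$, follow by naturality for the maps $S^0\to S$.
\end{proof}

\subsection{Powers of augmentation ideals}
Let $K$ be a simplicial set with a single vertex. Applying the above functors in each degree, we get connected simplicial groups $F=F[K]$ and $F_c=F_c[K]$. Recall that $F$ is Milnor's model of $\Omega\Sigma K$. Put
$$
{\bf f}=I(F),\qquad {\bf g}_c={\rm Ker}(\Z[F]\to\Z[F_c]).
$$

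We call a simplicial abelian group or a spectrum {\it $k$-connective} if its homotopy groups vanish in degrees $<k$. For degreewise free simplicial abelian groups, connectivities add under tensor products. We use two classical facts about a connected, degreewise free simplicial abelian group $A$:
\begin{itemize}
\item the symmetric power $S^m(A)$ is $m$-connective \cite{DP};
\item the ideal $I(A)^m$ is $m$-connective. This is Quillen's theorem \cite[6.12]{Q} on powers of a connected, degreewise regular simplicial ideal.
\end{itemize}
The ideal ${\bf f}^k$ is also $k$-connective. Indeed, the map
$$
s_1\otimes\dots\otimes s_k\otimes u\mapsto(s_1-1)\cdots(s_k-1)u
$$
is a simplicial isomorphism $F_1^{\otimes k}\otimes\Z[F]\cong{\bf f}^k$.

\begin{lemma}\label{conn}
For all $c,k\geq1$, the ideal $I(F_c)^k$ is $\lceil k/c\rceil$-connective.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=1$ being Quillen's theorem. Let $c\geq2$. Write $I=I(F_c)$, let $C=\gamma_c(F_c)$, a central and degreewise free abelian subgroup, and put ${\bf c}=(C-1)\Z[F_c]$. Filter $I^k$ by the intersections $I^k\cap{\bf c}^m$, $0\leq m\leq M$, where $M=\lceil k/c\rceil$.

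Since ${\bf c}\subseteq I^c$, the last term is
$$
{\bf c}^M=I(C)^M\otimes_{\Z[C]}\Z[F_c].
$$
The module $\Z[F_c]$ is degreewise free over $\Z[C]$, so this tensor product is computed by the bar construction. It is therefore $M$-connective.

For $m<M$, we claim that the natural isomorphism ${\bf c}^m/{\bf c}^{m+1}\cong S^m(C)\otimes\Z[F_{c-1}]$ restricts to
\begin{equation}\label{gr}
\frac{I^k\cap{\bf c}^m}{I^k\cap{\bf c}^{m+1}}\cong S^m(C)\otimes I(F_{c-1})^{k-mc}.
\end{equation}
This can be checked in each simplicial degree, and for finitely many generators. We use the Hall--Jennings basis \cite{Ha}: the ordered products $(g_1-1)\cdots(g_s-1)$ of total weight $<k$, where the $g_i$ are basic commutators of weight $\leq c$, form a $\Z$-basis of $\Z[F_c]/I^k$. The image of ${\bf c}^m$ is spanned by the products with at least $m$ factors of weight $c$. Hence the natural surjection
$$
S^m(C)\otimes\big(\Z[F_{c-1}]/I(F_{c-1})^{k-mc}\big)\longrightarrow\frac{{\bf c}^m}{{\bf c}^{m+1}+(I^k\cap{\bf c}^m)}
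$$
takes a basis to a basis. This proves (\ref{gr}).

By induction, the right hand side of (\ref{gr}) has no homotopy in degrees less than $m+(k-mc)/(c-1)$, and this number is at least $k/c$.
\end{proof}

\begin{proposition}\label{deep}
Let $c\geq1$ and $c'=(n+2)c$. Then the inclusion ${\bf g}_{c'}\subseteq{\bf g}_c$ factors through an $(n+1)$-connective simplicial abelian group.
\end{proposition}

\begin{proof}
We have ${\bf g}_{c'}\subseteq{\bf g}_c\cap{\bf f}^{c'}\subseteq{\bf g}_c$. In the short exact sequence
$$
0\to{\bf g}_c\cap{\bf f}^{c'}\to{\bf f}^{c'}\to I(F_c)^{c'}\to0
$$
the middle term is $c'$-connective, and the right hand term is $(n+2)$-connective by lemma \ref{conn}. So the left hand term is $(n+1)$-connective.
\end{proof}

\section{Postnikov systems}\label{spost}

For a pointed map $X\to Y$, let $\Sigma^\infty(Y,X)$ be the cofibre of $\Sigma^\infty X\to\Sigma^\infty Y$. For a spectrum $t$, put $t^1(Y,X)=[\Sigma^\infty(Y,X),\Sigma t]$. We say that a spectrum is {\it $n$-truncated} if its homotopy groups vanish in degrees $>n$.

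\subsection{Truncated spectra}
Let $\mathbb S$ be the sphere spectrum, and let $s(d)$ be the order of the identity map of its Postnikov piece $\tau_{[1,d]}\mathbb S$. This is a finite number, and $s(0)=1$. The upper bounds of Mathew \cite{Ma} for the exponent of $\tau_{[1,d]}\mathbb S$ give, for every prime $p$,
\begin{equation}\label{mathew}
v_p(s(d))\leq\frac{d}{2p-2}+4.
\end{equation}
The following way of using this estimate is also taken from \cite{Ma}.

\begin{lemma}\label{stable}
Let $t$ be a spectrum whose homotopy groups lie in degrees $b,\dots,b+d$. Then the map $s(d):t\to t$ factors through a $(b+d)$-truncated $H\Z$-module.
\end{lemma}

\begin{proof}
Consider the cofibre sequence
$$
\tau_{\geq1}\mathbb S\wedge t\xrightarrow{\ \varphi\ }t\longrightarrow H\Z\wedge t.
$$
The spectrum $\tau_{>d}\mathbb S\wedge t$ is $(b+d+1)$-connective, so every map from it to $t$ is null. Hence $\varphi$ factors through $\tau_{[1,d]}\mathbb S\wedge t$, and $s(d)\varphi=0$. Therefore $s(d):t\to t$ extends over $H\Z\wedge t$. Since $t$ is $(b+d)$-truncated, the extension factors through $\tau_{\leq b+d}(H\Z\wedge t)$.
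\end{proof}

\subsection{Power maps}
Denote by $[m]$ the $m$th power map of a simplicial group. It is not a homomorphism, and it need not act on cohomology as multiplication by $m$. The next lemma is a substitute.

\begin{lemma}\label{power}
Let $E\to B$ be a homomorphism of connected simplicial groups, and let $t$ be an $n$-truncated spectrum. If $m=s\,\ell(n+1)$ with $s\geq1$, then
$$
[m]^*\,t^1(B,E)\subseteq s\cdot t^1(B,E).
$$
\end{lemma}

\begin{proof}
Consider the functor $E\mapsto\Sigma^\infty_+E$ from simplicial groups to spectra. The homotopy classes of its natural endomorphisms form an associative ring under convolution. The unit of this ring is $[0]$, and $[m]$ is the $m$th convolution power of $[1]$. The element $\varepsilon=[1]-[0]$ is the projection onto the summand $\Sigma^\infty E$, so its $j$th convolution power $\varepsilon_j$ factors naturally through $\Sigma^\infty E^{\wedge j}$. By the binomial formula, on $\Sigma^\infty E$ we have
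$$
[m]=\sum_{j\geq1}\binom mj\varepsilon_j.
$$

By naturality the same identity holds on $\Sigma^\infty(B,E)$. There $\varepsilon_j$ factors through $\Sigma^\infty(B^{\wedge j},E^{\wedge j})$, which is $j$-connective. Thus $\varepsilon_j$ acts as zero on $t^1(B,E)$ for $j>n+1$. For $1\leq j\leq n+1$, the coefficient $\binom mj=\frac mj\binom{m-1}{j-1}$ is divisible by $s$.
\end{proof}

\subsection{Extension over a nilpotent quotient}
Let $F$ and $F_c$ be as in section \ref{sfree}, and let $\G$ be a connected simplicial group. We use the Moore--Postnikov tower of $\G$, which consists of simplicial groups and surjective homomorphisms. For a pointed map $f:F\to\G$, write $f^m=[m]\circ f$. We say that $f$ {\it extends over $F_c$ below degree $b$} if the composite $F\to\G\to P_{b-1}\G$ factors through $F\to F_c$ up to pointed homotopy.

\begin{proposition}\label{step}
Let $1\leq b<b'\leq\min(2b,n+1)$, and put
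$$
m=s(b'-b-1)\,\ell(n+1),\qquad c'=(n+2)c.
$$
If $f$ extends over $F_c$ below degree $b$, then $f^m$ extends over $F_{c'}$ below degree $b'$.
\end{proposition}

\begin{proof}
Put $E=P_{b'-1}\G$ and $B=P_{b-1}\G$, and let $T$ be the kernel of $E\to B$. The classifying space $\overline WT$ is $b$-connected and has no homotopy above degree $b'\leq2b$. By the Freudenthal theorem,
$$
\overline WT\simeq\Omega^\infty\Sigma t
$$
for a spectrum $t$ with homotopy in degrees $b,\dots,b'-1$. In particular $t$ is $n$-truncated.

The fibration sequence $E\to B\to\overline WT$ defines a class $\kappa\in t^1(B,E)$. A homotopy commutative square $\xi:(Y,X)\to(B,E)$, with a chosen homotopy, admits a diagonal $Y\to E$ precisely when $\xi^*\kappa=0$.

By hypothesis we have such a square $\xi:(F_c,F)\to(B,E)$, whose component on $F$ is induced by $f$. Consider the composite
$$
\xyma{F\ar@{=}[r]\ar[d] & F\ar[r]^f\ar[d] & E\ar[r]^{[m]}\ar[d] & E\ar[d]\\
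F_{c'}\ar[r] & F_c\ar[r] & B\ar[r]^{[m]} & B.}
$$
Denote the left hand square by $q$. We have to show that $q^*\xi^*[m]^*\kappa=0$.

By lemma \ref{power}, the class $\xi^*[m]^*\kappa$ is divisible by $s(b'-b-1)$. By lemma \ref{stable}, it is therefore represented by a composite
$$
\Sigma^\infty(F_c,F)\xrightarrow{\ u\ }\Sigma t'\longrightarrow\Sigma t,
$$
where $t'$ is an $n$-truncated $H\Z$-module. The map $u$ is adjoint to a map of $H\Z$-modules $H\Z\wedge\Sigma^\infty(F_c,F)\to\Sigma t'$.

The source of this map is the relative chain complex of $F\to F_c$, that is, the suspension of ${\bf g}_c$. Under this identification, $q$ induces the suspension of the inclusion ${\bf g}_{c'}\subseteq{\bf g}_c$. By proposition \ref{deep}, this suspension factors through an $(n+2)$-connective $H\Z$-module. Since $\Sigma t'$ is $(n+1)$-truncated, we get $q^*u=0$. Hence the obstruction vanishes.
\end{proof}

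\section{Proof of theorem \ref{main}}\label{sproof}

\subsection{The upper bound}
Replacing $\G$ by the equivalent subgroup of simplices all of whose vertices are $1$, we may assume that $\G_0=1$. Let $K$ be the underlying pointed simplicial set of $\G$, and let $f:F=F[K]\to\G$ be the homomorphism extending the identity of $K$. Then $F_1=I(\G)$, and $h$ is the inclusion of generators $K\to F_1$.

Put $r=\lceil\log_2(n+1)\rceil$ and $b_i=\min(2^i,n+1)$ for $0\leq i\leq r$. Since $P_0\G$ is contractible, $f$ extends over $F_1$ below degree $b_0=1$. Apply proposition \ref{step} to the pairs $b_i<b_{i+1}$ in turn. We obtain a map $g:F_c\to P_n\G$ whose composite with $F\to F_c$ is homotopic to the map induced by $f^M$, where
$$
c=(n+2)^r,\qquad M=\ell(n+1)^r\prod_{i=0}^{r-1}s(b_{i+1}-b_i-1).
$$

The map $\sigma_c$ of proposition \ref{sigma} is natural, so it defines a pointed simplicial map $F_1\to F_c$. Set $\rho=g\circ\sigma_c$. The composite $\sigma_c\circ h$ is the map $x\mapsto x^{\ell(c)}$ from $K$ to $F$, followed by the projection to $F_c$. As $f$ is a homomorphism, $\rho\circ h$ is homotopic to $x\mapsto x^{\ell(c)M}$, followed by $\G\to P_n\G$. So (\ref{square}) commutes for $N=\ell(c)M$, and this integer does not depend on $\G$.

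Maps to the simplicial group $P_n\G$ can be multiplied and inverted pointwise. Hence the integers $N$ for which (\ref{square}) exists for all $\G$ form a subgroup of $\Z$, and $N_n$ divides $\ell(c)M$. We have $v_p(\ell(k))\leq\log_pk$ and $\sum_i(b_{i+1}-b_i-1)\leq n$. Together with (\ref{mathew}), this gives
$$
v_p(N_n)\leq r\log_p(n+2)+r\log_p(n+1)+\frac n{2p-2}+4r,
$$
which implies (\ref{bound}).

\subsection{The lower bound}\label{lower}
On homotopy groups, (\ref{square}) says that
\begin{equation}\label{retr}
\rho_*\circ h_n=N_n\cdot{\rm id}:\pi_n(\G)\to\pi_n(\G).
\end{equation}
Thus $N_n$ annihilates the kernel of $h_n$. Let $n\geq3$ and $m=\lceil n/2\rceil$. Put
$$
Y_n=SU(m)\quad\text{for $n$ even},\qquad Y_n=\Omega SU(m)\quad\text{for $n$ odd}.
$$
This is a simply-connected loop space. By Bott \cite{Bo}, its homology is torsion-free and $\pi_n(Y_n)=\Z/m!$. So $h_n$ is zero on $\pi_n(Y_n)$, and $m!$ divides $N_n$. For $n\leq2$ there is nothing to prove.

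Finally, Legendre's formula gives $v_p(m!)\geq m/(p-1)-\log_pm-1$, and $m\geq n/2$. This proves the asymptotic formula and completes the proof.\ \ $\Box$

\section{Applications and examples}\label{sappl}

\subsection{$H$-spaces and suspensions}
We prove corollary \ref{cor}.

(1) A connected $H$-space $Y$ is a retract of $\Omega\Sigma Y$. So (\ref{retr}) provides a homomorphism $\rho_*:H_n(Y)\to\pi_n(Y)$ with $\rho_*h_n=N_n\cdot{\rm id}$, and the assertion about the kernel follows. Put $\pi=\pi_n(Y)$. Since $H_n(P_nY)=H_n(Y)$, the universal coefficient theorem gives a class in $H^n(P_nY;\pi)$ which induces $\rho_*$. Its restriction to the fibre $K(\pi,n)$ is $N_n$ times the fundamental class. A class which comes from the total space transgresses to zero, so $N_nk^{n+1}=0$. Conversely, reversing this argument shows that any integer annihilating $k^{n+1}$ annihilates the kernel of $h_n$.

(2) Here a class is called {\it decomposable} if it lies in the image of the summand $\widetilde H_*(Y\wedge Y)$ of $H_*(Y\times Y)$ under the multiplication. Model $Y$ by a simplicial group with a single vertex, and let $K\subseteq K'$ be its skeleta of dimensions $n$ and $n+1$. Represent a given class by $y\in H_{n+1}(K')$. The image of $y$ in $H_{n+1}(K',K)$ is the Hurewicz image of some $z\in\pi_{n+1}(K',K)$, and $\partial z\in\pi_n(K)$ has zero Hurewicz image.

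By part (1), $N_n\partial z$ vanishes in $\pi_n(F[K])$. Hence the image of $N_nz$ in $\pi_{n+1}(F[K'],F[K])$ comes from an element $w\in\pi_{n+1}(F[K'])$. The difference $N_ny-h_{n+1}(w)$ then comes from
$$
H_{n+1}(F[K])=\bigoplus_{j\geq2}H_{n+1}(K^{\wedge j}),
$$
where we use the James splitting and $H_{n+1}(K)=0$. All these classes are decomposable. It remains to apply the homomorphism $F[K']\to Y$.

(3) By the K\"unneth formula, $e$ annihilates the torsion of
$$
H_n(\Omega\Sigma K)=\bigoplus_{j\geq1}H_n(K^{\wedge j}).
$$
If $x\in\pi_n(\Omega\Sigma K)$ has finite order, then $ex$ lies in the kernel of $h_n$. So $eN_nx=0$.

We turn to the last assertion of the corollary, for which we may assume $n\geq3$. The spaces $Y_n$ of \ref{lower} prove it for both statements of part (1). They also prove it for part (3), with $e=1$, since $\pi_n(Y_n)$ is a direct summand of $\pi_{n+1}(\Sigma Y_n)$. For part (2) we use Bott's divisibility theorem: the spherical classes have index $m!$ in the infinite cyclic groups of indecomposables of $H_{2m}(BU)$ and of $H_{2m+1}(U)$. These cover the cases $n=2m-1$ and $n=2m$.\ \ $\Box$

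\subsection{Simplicial groups}
We use the following identification from \cite[\S5.1]{IMW}. If $\G_{n+1}$ is generated by degeneracies, $G=\G_n$ and $R_i={\rm Ker}(d_i)$, then
\begin{equation}\label{ident}
\frac{D(G,\|{\bf r}_0,\dots,{\bf r}_n\|)}{\|R_0,\dots,R_n\|}\cong{\rm Ker}\{h_n:\pi_n(\G)\to H_n(\G)\}.
\end{equation}
The kernel does not change if $\G$ is replaced by its identity component. So it is annihilated by $N_n$, which proves case (1) of theorem \ref{dim}.

For the example we may assume $n\geq3$. Choose a simplicial model of $Y_n$ with finite skeleta, and let $K$ be its $(n-1)$-skeleton. A generator $x$ of $\pi_n(Y_n)$ has zero Hurewicz image. By Whitehead's exact sequence it is the image of some $y\in\pi_n(K)$.

Put $\G=F[K]$. Then $\G_n$ is a finitely generated free group, and $\G_{n+1}$ is generated by degeneracies. The image $\bar y$ of $y$ in $\pi_n(\G)$ lies in the kernel of $h_n$, because $H_n(K)=0$. In particular it has finite order. The loop map $\G\to Y_n$ extending $K\to Y_n$ sends $\bar y$ to $x$. So a multiple of $\bar y$ has order $\lceil n/2\rceil!$, and (\ref{ident}) gives the required element.

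\subsection{Connected tuples}
A tuple of normal subgroups is {\it connected} \cite{EM} if it has at most two members, or if
$$
\Big(\bigcap_{i\in I}R_i\Big)\prod_{j\in J}R_j=\bigcap_{i\in I}\Big(R_i\prod_{j\in J}R_j\Big)
$$
for all sets of indices with $|I|\geq2$ and $|J|\geq1$. Assume that any $n$ of $R_0,\dots,R_n$ form a connected tuple. Let $X$ be the homotopy colimit of the spaces $B(G/\prod_{i\in I}R_i)$ over the proper subsets $I\subset\{0,\dots,n\}$. By \cite{EM} and \cite[\S5.2]{IMW}, there is a commutative diagram
$$
\xyma{\frac{R_0\cap\dots\cap R_n}{\|R_0,\dots,R_n\|}\ar[r]\ar@{=}[d] &
\frac{{\bf r}_0\cap\dots\cap{\bf r}_n}{\|{\bf r}_0,\dots,{\bf r}_n\|}\ar[d]\\
\pi_n(\Omega X)\ar[r]^{h_n} & H_n(\Omega X),}
$$
whose upper map is induced by $g\mapsto g-1$. The kernel of the upper map is (\ref{dq}). It is contained in the kernel of $h_n$, and so is annihilated by $N_n$. This completes the proof of theorem \ref{dim}.\ \ $\Box$

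\medskip
The error term in (\ref{bound}) comes from paying $O(\log n)$ for each of the $O(\log n)$ pieces of the Postnikov tower. We expect that one logarithm is enough.

\medskip
\noindent{\bf Conjecture.} For every prime $p$, the $p$-part of $N_n/\lceil n/2\rceil!$ is bounded by a polynomial in $n$.

\end{document}
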